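\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\e{\varepsilon}
\def\cN{\mathcal{N}}
\def\Re{\operatorname{Re}}
\def\div{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Bounds for Critical Sets of Elliptic Equations in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\div(A\nabla u)=0$ in a planar disc, with doubling index at most $N$. We prove that $u$ has at most $\kappa_KN+C$ critical points in an inner disc, where the explicit constant $\kappa_K$ depends only on the ellipticity of $A$ and is best possible. Neither periodicity nor smoothness is assumed; for rough coefficients, critical points are understood in the geometric sense. For each measurable $A$ we also find the exact asymptotics of the maximal number of critical points as $N\to\infty$. For periodic coefficients $A(x/\e)$ this number is asymptotic to $N\log 2/\log(3/2)$ when $1\ll N\ll\e^{-1}$, whatever $A$ is. A different constant, which we identify, governs the range $N\gg\e^{-1}$.

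\medskip
\noindent{\it MR (2010) Subject Classification}: 35J15, 35B27, 30C62.
\end{abstract}

\section{Introduction}

The subject of this paper is the number of critical points of weak solutions of
\begin{equation}\label{eq}
\div(A\nabla u)=0\quad\text{in } B_2,
\end{equation}
where $B_r=B(0,r)\subset\R^2=\C$ and $A$ is a real measurable $2\times2$ matrix, not necessarily symmetric. Two conditions on $A$ will appear.
\begin{itemize}
\item (ellipticity) For some $K\ge1$,
\begin{equation}\label{ell}
|\xi|^2+|A(x)\xi|^2\le (K+K^{-1})\langle A(x)\xi,\xi\rangle\quad\text{for a.e. $x$ and all }\xi\in\R^2 .
\end{equation}
\item (periodicity) For some lattice $\Gamma$,
\begin{equation}\label{per}
A(y+z)=A(y)\quad\text{for a.e. $y\in\R^2$ and all } z\in\Gamma .
\end{equation}
\end{itemize}
The first is always assumed, and we then call $A$ \emph{$K$-elliptic}. For symmetric $A$ it means $K^{-1}I\le A\le KI$. In general it implies $\langle A\xi,\xi\rangle\ge\lambda|\xi|^2$ and $|A\xi|\le\lambda^{-1}|\xi|$ with $\lambda=K^{-1}$, and these two inequalities in turn imply \eqref{ell} with some $K=K(\lambda)$. The second condition is needed only in Theorem \ref{thm3}.

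For $N\ge1$, a non-constant solution $u\in H^1(B_2)$ of \eqref{eq} will be called \emph{$N$-admissible} if
\begin{equation}\label{doub}
u(0)=0\quad\text{and}\quad\fint_{B_2}u^2\le4^N\fint_{B_1}u^2 .
\end{equation}

Let $A$ be elliptic, periodic and Lipschitz, and put $A_\e=A(\cdot/\e)$. After a linear change of variables, the homogenized matrix satisfies
\begin{equation}\label{norm}
\widehat A+\widehat A^{\,T}=2I .
\end{equation}
Lin and Shen \cite[Theorem 1.1]{LS2} proved that every $N$-admissible solution of $\div(A_\e\nabla u_\e)=0$ satisfies
\begin{equation}\label{LS}
\#\{x\in B_{1/2}:\nabla u_\e(x)=0\}\le C(N),
\end{equation}
uniformly in $\e$. Their constant also depends on $\lambda$, $\Gamma$ and the Lipschitz constant of $A$. It comes from compactness arguments and is not explicit in $N$. For a fixed operator, bounds linear in $N$ are due to Han \cite{Han} for the Laplacian, to Zhu \cite{Zhu} for Lipschitz coefficients, and to Cai, Zhu and Zhuge \cite{CZZ} for symmetric H\"older coefficients, up to the boundary. The constants in the last two results are allowed to depend on the regularity of $A$. Counts in terms of boundary data go back to \cite{Al,AM}. For higher dimensions see \cite{LS3,JW,SZ} and their references.

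We use a notion of critical point that makes sense for all $A$. Let $J$ be the counterclockwise rotation by $\pi/2$, and let $v$ be a stream function of $u$:
\begin{equation}\label{sys}
\nabla v=JA\nabla u .
\end{equation}
Then $f=u+iv$ can be written as $F\circ\phi$, with $F$ holomorphic and $\phi$ a $K$-quasiconformal homeomorphism \cite{BN,AIM}. Following Alessandrini and Magnanini \cite{AM}, we call $x$ a \emph{critical point of multiplicity $m\ge1$} if $F'$ vanishes to order $m$ at $\phi(x)$. This says that $f$ has local degree $m+1$ at $x$, so it does not depend on the factorization. If $A$ is Dini continuous, the critical points are exactly the zeros of $\nabla u$ (Lemma \ref{dini}). Let $n(u)$ be the number of critical points in $B_{1/2}$, counted with multiplicity, and set
\[
\cN(A,N)=\sup\{n(u):\ u \text{ is an $N$-admissible solution of \eqref{eq}}\},\qquad \sup\emptyset=0 .
\]

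Let $\mathcal K$ be the complete elliptic integral of the first kind. The Gr\"otzsch modulus and the Hersch--Pfluger distortion function are
\[
\mathrm m(r)=\frac{\pi}{2}\frac{\mathcal K(\sqrt{1-r^2})}{\mathcal K(r)},\qquad \varphi_K(r)=\mathrm m^{-1}\big(\mathrm m(r)/K\big),\qquad 0<r<1 .
\]
Our first result gives the best bound that depends on the ellipticity alone.

\begin{thm}\label{thm1}
Let
\[
\kappa_K=\frac{\log2}{\log\big(1/\varphi_K(2/3)\big)} .
\]
There are $c,C>0$, depending only on $K$, such that for every $K$-elliptic $A$ and every $N\ge1$,
\begin{equation}\label{main}
cN-C\le\cN(A,N)\le\kappa_KN+C .
\end{equation}
Moreover, for each $N\ge1$ there is a smooth symmetric $K$-elliptic $A$ with
\begin{equation}\label{sharp}
\cN(A,N)\ge\kappa_KN-C\log(2N).
\end{equation}
\end{thm}

For example, $\kappa_1=\log2/\log(3/2)\approx1.71$ and $\kappa_2=\log4/\log(25/24)\approx33.96$. Applied to $A_\e$, the theorem shows that \eqref{LS} holds with $C(N)=C(\lambda)N$. The lattice and the Lipschitz constant play no role, and the order $N$ is attained for every $A$ and every $\e$.

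Next we find the best constant for each individual equation. Let $A_s=(A+A^T)/2$ and $A^\circ=A_s/\sqrt{\det A_s}$. A quasiconformal map $\psi$ is \emph{isothermal} for $A$ if
\begin{equation}\label{iso}
D\psi\,A^\circ D\psi^T=(\det D\psi)I\quad\text{a.e.}
\end{equation}
Such maps exist, are $K$-quasiconformal, and are unique up to composition with conformal maps. On the unit disc $\D$ write $\rho(w,w')=|w-w'|/|1-\overline ww'|$. Given any quasiconformal map $\psi$ on $B_2$, let $\Psi:B_2\to\D$ be $\psi$ followed by a Riemann map, and put
\begin{equation}\label{kappa}
G_\psi(x,y)=-\log\rho(\Psi(x),\Psi(y)),\qquad
\kappa[\psi]=\frac{\log2}{\min\{G_\psi(x,y):|x|\le1,\ |y|\le1/2\}} .
\end{equation}
Define $\kappa(A)=\kappa[\psi]$ with $\psi$ isothermal for $A$. In this case $G_\psi/2\pi$ is the Green function of $-\div(A^\circ\nabla)$ in $B_2$.

\begin{thm}\label{thm2}
For every measurable $K$-elliptic $A$,
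\[
\lim_{N\to\infty}\frac{\cN(A,N)}{N}=\kappa(A).
\]
\end{thm}

In particular, the limit is $\kappa_1$ for every scalar coefficient $a(x)I$, however rough. The last theorem returns to the setting of \cite{LS2}.

\begin{thm}\label{thm3}
Suppose $A$ satisfies \eqref{ell}, \eqref{per} and \eqref{norm}. Let $\e_j\to0$ and $N_j\to\infty$. Then
\[
\lim_{j\to\infty}\frac{\cN(A_{\e_j},N_j)}{N_j}=
\begin{cases}
\log2/\log(3/2)&\text{if }\e_jN_j\to0,\\[2pt]
\kappa\big(\widehat{A^\circ}\big)&\text{if }\e_jN_j\to\infty,
\end{cases}
\]
where $\widehat{A^\circ}$ is the homogenized matrix of $A^\circ$. Furthermore, for each $\eta>0$ there are $\tau,C>0$, depending only on $\eta$, $K$ and $\Gamma$, such that
\begin{equation}\label{low}
\cN(A_\e,N)\le\Big(\frac{\log2}{\log(3/2)}+\eta\Big)N+C\quad\text{whenever }\e N\le\tau .
\end{equation}
\end{thm}

The second limit can be arbitrarily large (Remark \ref{lam}), so the restriction on $\e N$ in \eqref{low} cannot be removed. We do not determine the constant when $\e N$ tends to a positive finite number. In that range we have only \eqref{main}.

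The factorization $f=F\circ\phi$ is a classical tool. It was used for doubling inequalities in \cite{AE} and, in homogenization, in \cite{KZZ}. Combined with Jensen's formula it leads quickly to some bound $C(K)N$, and we claim no originality for that idea. The work here lies in the exact constants. For Theorem \ref{thm1} we combine the Hersch--Pfluger lemma with a Jensen inequality in the Bergman space. For Theorems \ref{thm2} and \ref{thm3} the obstacle is that $\phi$ depends on the solution. We pass to a subharmonic limit of $N^{-1}\log|F'|$, as in the theory of entire functions, and identify the limit of $\phi$ through two Jacobian identities. One uses the correctors of $A^T$, in the manner of Murat and Tartar \cite{MT}. The other exploits the fast oscillation of $\overline{F'}/F'$. Astala and P\"aiv\"arinta \cite{AP} used the same effect for exponentially growing solutions.

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $K$.

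\section{Quasiconformal mappings}

Let $f=u+iv$ satisfy \eqref{sys}. Regarding vectors as complex numbers, we have $2f_{\bar z}=\nabla u-A\nabla u$ and $2\overline{f_z}=\nabla u+A\nabla u$. Thus \eqref{sys} is equivalent to $f_{\bar z}=S\overline{f_z}$ with $S=(I-A)(I+A)^{-1}$, and \eqref{ell} is equivalent to $\|S\|\le k:=(K-1)/(K+1)$. Writing $S\xi=\mu\bar\xi+\nu\xi$, we get
\begin{equation}\label{belt}
f_{\bar z}=\mu f_z+\nu\overline{f_z},\qquad|\mu|+|\nu|\le k .
\end{equation}
Conversely, every $\mu$ with $|\mu|\le k$, together with $\nu=0$, comes from a symmetric $K$-elliptic $A$, which is smooth if $\mu$ is.

Write $A=\alpha A^\circ+\beta J$ with $\alpha=\sqrt{\det A_s}$. An isothermal map $\psi$ transforms \eqref{sys} into the same system with the matrix $D\psi AD\psi^T/\det D\psi=\alpha I+\beta J$. Hence $\tilde f=f\circ\psi^{-1}$ satisfies
\begin{equation}\label{red}
\tilde f_{\bar z}=(\sigma_A\circ\psi^{-1})\,\overline{\tilde f_z},\qquad
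\sigma_A=\frac{1-\alpha-i\beta}{1+\alpha+i\beta},\qquad|\sigma_A|\le k_1(K)<1 .
\end{equation}

A quasiconformal map is always a homeomorphism onto its image. We call it \emph{normalized} if it is defined on $\C$, is conformal outside $\overline{B_2}$, fixes $0$, and $\phi(z)-z$ is bounded. The following facts are standard \cite{AIM,LV}.

\begin{itemize}
\item[(Q1)] A non-constant solution of \eqref{belt} in a disc $B$ equals $F\circ\phi$, where $F$ is holomorphic in $\D$ and $\phi$ maps $B$ $K$-quasiconformally onto $\D$, with the center going to $0$. Each Beltrami coefficient on $B_2$ of norm less than one belongs to exactly one normalized map.
\item[(Q2)] Quasiconformal maps preserve null sets and obey the chain rule and the change of variables formula. If $K$-quasiconformal maps converge locally uniformly, they are bounded in $W^{1,p}_{loc}$ for some $p=p(K)>2$. A non-constant limit is $K$-quasiconformal, and the inverses then converge locally uniformly on its image. If in addition the Beltrami coefficients converge a.e., their limit is the coefficient of the limit map.
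\item[(Q3)] The normalized $K$-quasiconformal maps form a compact family. So do the $K$-quasiconformal maps of $B_2$ onto $\D$ that send a given point to $0$. A sequence of $K$-quasiconformal maps on discs exhausting $\C$, with $\phi(0)=0$ and $|\phi(1)|=1$, has a locally uniformly convergent subsequence.
\item[(Q4)] (Hersch--Pfluger \cite{HP}; see \cite[Chapter II, \S3]{LV}.) If $\phi:\D\to\D$ is $K$-quasiconformal, then $\rho(\phi(z),\phi(z'))\le\varphi_K(\rho(z,z'))$. For each pair $z\ne z'$, equality holds for some such map onto $\D$. The function $\varphi_K$ is smooth on $(0,1)$ and $\varphi_K'>0$.
\end{itemize}
We also use Caccioppoli's inequality and the local bound
\begin{equation}\label{moser}
\sup_{B(x,r/2)}|u|\le Cr^{-1}\|u\|_{L^2(B(x,r))}
\end{equation}
for solutions in $B(x,r)$.

\begin{lemma}\label{dini}
Let $u$ be a non-constant solution of \eqref{eq}, and let $A$ be Dini continuous near $x_0$. Then $x_0$ is a critical point if and only if $\nabla u(x_0)=0$.
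\end{lemma}

\begin{proof}
For Dini coefficients, solutions are $C^1$. Their gradients have an interior bound and a modulus of continuity controlled by $K$, the Dini modulus and the $L^2$ norm; see \cite{DK}. If $\nabla u(x_0)\ne0$, then $\det Df=\langle A\nabla u,\nabla u\rangle>0$ at $x_0$. So $f$ is injective near $x_0$, and $x_0$ is not critical.

Conversely, let $f$ be injective near $x_0$, and put
\[
f_r(z)=\frac{f(x_0+rz)-f(x_0)}{|f(x_0+r)-f(x_0)|}.
\]
By (Q2), (Q3) and the estimate just quoted, along a sequence $r\to0$ these maps converge in $C^1_{loc}$ to a quasiconformal map $g$ of $\C$. It solves \eqref{sys} with the constant matrix $A(x_0)$. By \eqref{red}, after a linear change of variables $g_{\bar z}=\sigma\overline{g_z}$ with $\sigma$ constant and $|\sigma|<1$. Then $g-\sigma\bar g$ is entire and injective, so $g$ is linear and $Dg(0)\ne0$. Hence $Df(x_0)\ne0$, that is, $\nabla u(x_0)\ne0$.
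\end{proof}

\begin{remark}
For merely continuous $A$, the zeros of $\nabla u$ cannot be counted in terms of $K$ and $N$. Take $\eta\in C[0,1]$ with $0\le\eta\le1$, $\eta(0)=\eta(1)=0$ and $\int_0^1\eta(t)\,dt/t=\infty$. The map $z\exp(-\int_{|z|}^1\eta(t)\,dt/t)$, extended by the identity outside $\D$, is $C^1$ and $2$-quasiconformal. Its Beltrami coefficient is continuous and its differential vanishes at $0$. Insert rescaled copies of it in $m$ disjoint discs in $B_{1/2}\setminus\{0\}$, and take the real part. The resulting solution satisfies \eqref{doub} with $N$ independent of $m$, while its gradient has $m$ zeros.
\end{remark}

For a non-constant holomorphic $F$ and $\delta>0$, we write
\begin{equation}\label{theta}
\Theta=\frac{\overline{F'}}{F'},\qquad\Theta_\delta=\frac{\overline{F'}^{\,2}}{|F'|^2+\delta}.
\end{equation}
Then $\Theta_\delta$ is smooth, $|\Theta_\delta|\le1$, $|\partial_w\Theta_\delta|\le|F''/F'|$, and $\Theta_\delta\to\Theta$ locally uniformly off the zeros of $F'$. The next lemma is a converse of (Q1). It and its proof go back to \cite{BN,Bo}.

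\begin{lemma}\label{conv}
Let $A$ be $K$-elliptic in $B_2$, and let $F$ be a non-constant polynomial. There is a normalized $K$-quasiconformal map $\phi$ such that $F\circ\phi$ solves \eqref{sys} in $B_2$.
\end{lemma}

\begin{proof}
Extend $\mu$ and $\nu$ by zero. Let $\mathcal C$ and $\mathcal S=\partial_z\mathcal C$ be the Cauchy and Beurling transforms, and choose $p>2$ with $k\|\mathcal S\|_{L^p\to L^p}<1$. For $g\in C(\overline{B_2})$, the contraction principle gives a unique $h\in L^p$ with
\begin{equation}\label{fix}
h=\mu(1+\mathcal Sh)+\nu\,\Theta_\delta(g)\,\overline{(1+\mathcal Sh)} .
\end{equation}
It depends continuously on $g$, and $\|h\|_p\le C$. So the map $g\mapsto z+\mathcal Ch-\mathcal Ch(0)$ is continuous on $C(\overline{B_2})$, and its range is bounded in $C^{1-2/p}$. Schauder's theorem gives a fixed point $\phi_\delta$. By \eqref{fix}, up to an additive constant $\phi_\delta$ is the principal solution of a linear Beltrami equation with coefficient bounded by $k$. It is therefore a normalized $K$-quasiconformal map.

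Along a sequence $\delta\to0$, the maps $\phi_\delta$ converge to a normalized map $\phi$, locally uniformly and weakly in $H^1_{loc}$. Also $\Theta_\delta(\phi_\delta)\to\Theta(\phi)$ off a finite set. Hence $\phi_{\bar z}=\mu\phi_z+\nu\Theta(\phi)\overline{\phi_z}$. Multiplying by $F'(\phi)$ gives \eqref{belt} for $F\circ\phi$.
\end{proof}

\section{Doubling indices and the proof of Theorem \ref{thm1}}

\begin{lemma}\label{jensen}
Let $F$ be holomorphic in $\D$, and let $a_1,\dots,a_n$, $n\ge1$, be zeros of $F'$, each repeated at most according to its multiplicity. Let $0<q\le q_0<1$ and $0<\theta<1$. If $\rho(w_1,a_j)\le q$ and $\rho(w_0,a_j)\le\theta q$ for all $j$, then
\[
|F(w_1)-F(w_0)|\le C(q_0,\theta)\,n^{-1/2}q^n\|F'\|_{L^2(\D)} .
\]
\end{lemma}

\begin{proof}
For every $0<t<1$, the formula and the inequality of Jensen give
\[
t^{2n}|F'(0)|^2\le\prod_j|a_j|^2\fint_{|w|=t}|F'|^2 .
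\]
(Zeros with $|a_j|\ge t$ only weaken this inequality.) Multiply by $2t$, integrate in $t$, and apply the result to $F$ composed with an automorphism of $\D$. This yields
\begin{equation}\label{berg}
(1-|w|^2)|F'(w)|\le\sqrt{\frac{n+1}{\pi}}\ \|F'\|_{L^2(\D)}\prod_j\rho(w,a_j),\qquad w\in\D .
\end{equation}

Let $d=2\operatorname{artanh}\rho$ be the hyperbolic distance and put $\ell=2\operatorname{artanh}q$. Then $d(w_1,a_j)\le\ell$ and, by convexity of $\operatorname{artanh}$, $d(w_0,a_j)\le\theta\ell$. Let $\gamma:[0,1]\to\D$ be the constant speed geodesic from $w_1$ to $w_0$. Its hyperbolic length is at most $2\ell$. The distance to a point is convex along geodesics, so $d(\gamma(s),a_j)\le\ell-(1-\theta)\ell s$. The derivative of $\log\tanh(d/2)$ is $1/\sinh d$, and therefore
\[
\rho(\gamma(s),a_j)\le q\exp\big(-(1-\theta)s\,\ell/\sinh\ell\big)\le qe^{-c_0s},
\]
with $c_0=c_0(q_0,\theta)>0$. Integrate \eqref{berg} along $\gamma$ and use $\int_0^1e^{-c_0ns}ds\le1/(c_0n)$.
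\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
\emph{Step 1: the upper bound.} Let $u$ be $N$-admissible. By (Q1), $n=n(u)$ is finite, and we may assume $n\ge1$. Put $R=2-1/(2n)$ and factor $f=F\circ\phi$ in $B_R$, with $\phi(B_R)=\D$. By a change of variables and Caccioppoli's inequality,
\begin{equation}\label{energy}
\int_\D|F'|^2=\int_{B_R}\langle A\nabla u,\nabla u\rangle\le Cn^2\int_{B_2}u^2 .
\end{equation}
If $|x|\le t\le1$ and $|y|\le1/2$, then (Q4) gives
\[
\rho(\phi(x),\phi(y))\le q(t):=\varphi_K\Big(\frac{R(2t+1)}{2R^2+t}\Big).
\]
The argument of $\varphi_K$ lies in $[1/4,9/11]$, and it equals $2/3$ for $R=2$, $t=1$. Hence
\[
(\log q)'\ge c\ \text{ on }[0,1],\qquad q(1)\le\varphi_K(9/11)<1,\qquad q(1)\le(1+C/n)\varphi_K(2/3).
\]
For $x\in B_1$ let $t=\max(|x|,1/2)$, so that $q(0)\le e^{-c/2}q(t)$ and $1-t\ge(1-|x|)/2$. Apply Lemma \ref{jensen} with $w_0=\phi(0)$, $w_1=\phi(x)$ and $q=q(t)$, the $a_j$ being the images of the critical points in $B_{1/2}$. Since $u(0)=0$, we obtain from \eqref{energy}
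\[
|u(x)|^2\le Cn\,\varphi_K(2/3)^{2n}e^{-cn(1-|x|)}\int_{B_2}u^2 .
\]
Integration over $B_1$ removes the factor $n$:
\[
\int_{B_1}u^2\le C\varphi_K(2/3)^{2n}\int_{B_2}u^2 .
\]
By \eqref{doub}, $\varphi_K(2/3)^{-n}\le C2^N$. This is the upper bound in \eqref{main}.

\emph{Step 2: the lower bound for every $A$.} By (Q3) there is $r=r(K)>0$ such that $B_{4r}\subset\phi(B_{1/2})$ and $\phi(B_2)\subset B_C$ for all normalized $K$-quasiconformal $\phi$. For $m\ge1$ define $F$ by $F'(w)=w^m-r^m$ and $F(0)=0$. Let $\phi$ be given by Lemma \ref{conv}, and put $u=\Re F\circ\phi$. Then $u(0)=0$, $|u|\le C^m$ in $B_2$, and $u$ has $m$ distinct critical points in $B_{1/2}$. The gradient estimate for the harmonic function $\Re F$ and \eqref{moser} give
\[
r^m\le|F'(2r)|\le C\sup_{B_{1/2}}|u|\le C\|u\|_{L^2(B_1)} .
\]
So $u$ is $N$-admissible whenever $N\ge Cm$.

\emph{Step 3: sharpness of $\kappa_K$.} Let $m$ be large, and set $x=-1+1/m$, $y=1/2-1/m$ and $q=\varphi_K(2/3)$. Since $\rho(x/2,y/2)\ge2/3-C/m$, (Q4) provides a $K$-quasiconformal map $\phi$ of $B_2$ onto $\D$ with
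\[
\phi(y)=0,\qquad|\phi(x)|\ge(1-C/m)q .
\]
By mollifying its Beltrami coefficient $\mu$ and using (Q2) and (Q3), we may assume that $\mu$ is smooth, at the cost of enlarging $C$. Let $A$ be the symmetric matrix corresponding to $\mu$ and $\nu=0$. Every holomorphic function of $\phi$ then solves \eqref{sys}.

By (Q4), $|\phi(0)|\le\varphi_K(1/4)<q$. Take $F(w)=w^{m+1}-(m+1)t^mw$. If $m\ge m_0(K)$ and $t>0$ is small enough, then $F'$ has $m$ distinct zeros in $\phi(B_{1/2})$, $|F|\le2$ in $\D$, and $|F(\phi(x))-F(\phi(0))|\ge cq^m$. For a suitable real $\vartheta$, the solution
\[
u=\Re\big[e^{i\vartheta}\big(F\circ\phi-F(\phi(0))\big)\big]
\]
satisfies $u(0)=0$, $|u|\le4$ and $u(x)\ge cq^m$. By \eqref{moser}, $\|u\|_{L^2(B_1)}\ge cq^m/m$. Thus $u$ is $N$-admissible if $Cmq^{-m}\le2^N$. For large $N$ this holds with $m=\lfloor\kappa_KN-C'\log(2N)\rfloor$ and a suitable $C'=C'(K)$. For bounded $N$, \eqref{sharp} is trivial.
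\end{proof}

\section{Logarithmic limits and the proof of Theorem \ref{thm2}}

We recall a compactness theorem \cite[Theorems 3.2.12 and 3.2.13]{Ho}. Let $V_j$ be subharmonic and locally uniformly bounded above in a planar domain. Either $V_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $V\not\equiv-\infty$. Whenever such convergence holds,
\begin{equation}\label{hor}
\begin{aligned}
&\nabla V_j\to\nabla V\ \text{ in }L^s_{loc}\text{ for }1\le s<2,\\
&\limsup_j\,\sup_TV_j\le\sup_TV\ \text{ for compact }T .
\end{aligned}
\end{equation}

We also use the bracket $\{g,h\}=g_zh_{\bar z}-g_{\bar z}h_z$, which is a constant multiple of the Jacobian of $(g,h)$. It obeys the product and chain rules, and $\{g,\bar g\}=\det Dg$. If $g\in W^{1,s}$ has compact support and $h\in W^{1,p}_{loc}$ with $1/s+1/p=1$, then
\begin{equation}\label{null}
\int\{g,h\}=0 .
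\end{equation}

Fix $K$-elliptic matrices $A_j$ on $B_2$ and numbers $N_j\to\infty$. Consider solutions $F_j\circ\phi_j$ of \eqref{sys} with $A=A_j$, where $F_j$ is holomorphic and non-constant, $\phi_j$ is $K$-quasiconformal on $B_2$, and $j$ runs through a subsequence. We call them a \emph{convergent family} if
\begin{itemize}
\item $\phi_j$ converges locally uniformly to a quasiconformal map $\phi$, and
\item $V_j=N_j^{-1}\log|F_j'|$ converges in $L^1_{loc}(\Omega)$ to a subharmonic $V$, where $\Omega=\phi(B_2)$.
\end{itemize}
A quasiconformal map $\psi$ on $B_2$ is \emph{adapted} to $(A_j,N_j)$ if, for every convergent family, the map $g=\psi\circ\phi^{-1}$ satisfies
\begin{equation}\label{adapt}
V_w\,g_{\bar w}=0\quad\text{a.e. in }\Omega .
\end{equation}
This property is unchanged if $\psi$ is followed by a conformal map.

\begin{thm}\label{limit}
If $\psi$ is adapted to $(A_j,N_j)$, then $\cN(A_j,N_j)/N_j\to\kappa[\psi]$.
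\end{thm}

\begin{proof}
We may assume $\psi(B_2)=\D$. Constants in this proof are independent of $j$ but may depend on the other choices made.

\emph{Step 1: the upper bound.} Let $u_j$ be $N_j$-admissible for $A_j$, with $\|u_j\|_{L^2(B_2)}=1$ and $n(u_j)/N_j\to\kappa$ along a subsequence. We must show $\kappa\le\kappa[\psi]$. Factor $u_j=\Re F_j\circ\phi_j$ as in (Q1). By (Q3) we may assume $\phi_j\to\phi$, with $\phi(B_2)=\D$. By \eqref{moser}, the functions $\Re F_j$, and hence $F_j'$, are locally uniformly bounded in $\D$.

For $1<r<2$ choose a smooth domain $U$ with $\phi(\overline{B_1})\subset U\Subset\phi(B_r)$. For large $j$, \eqref{doub} shows that the oscillation of $\Re F_j$ on $U$ is at least $c2^{-N_j}$. So $\sup_U|F_j'|\ge c2^{-N_j}$. After passing to a subsequence we therefore have a convergent family, and by \eqref{hor},
\begin{equation}\label{Vb}
V\le0\ \text{ in }\D,\qquad\sup_{\phi(B_r)}V\ge-\log2\quad\text{for all }1<r<2 .
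\end{equation}
The measure $\omega=\Delta V/2\pi$ is the weak limit of $N_j^{-1}$ times the counting measures of the zeros of $F_j'$. Hence $\omega(\phi(\overline{B_{1/2}}))\ge\kappa$.

Let $g=\psi\circ\phi^{-1}$ and $W=V\circ g^{-1}$. We claim that
\begin{equation}\label{push}
\Delta W=2\pi g_*\omega\quad\text{in }\D .
\end{equation}
Note that $g\in W^{1,p}_{loc}$ for some $p>2$, while $V\in W^{1,s}_{loc}$ for all $s<2$ and $V$ is locally integrable to every power. So $W\in L^1_{loc}$, and the following steps are justified. For $\zeta\in C_0^\infty(\D)$, a change of variables and \eqref{null} give
\[
\int W\zeta_{z\bar z}=\int V\{\zeta_{\bar z}\circ g,\bar g\}=-\int(\zeta_{\bar z}\circ g)\big(V_w\,\overline{g_w}-\overline{V_w\,g_{\bar w}}\big).
\]
By \eqref{adapt} the last term vanishes, and also $V_w(\zeta\circ g)_{\bar w}=V_w\,(\zeta_{\bar z}\circ g)\,\overline{g_w}$. Thus
\[
\int W\Delta\zeta=-4\int V_w(\zeta\circ g)_{\bar w}=2\pi\int\zeta\circ g\,d\omega .
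\]
For the last equality, approximate $\zeta\circ g$ by smooth functions in $W^{1,p}$, and hence uniformly. This proves \eqref{push}.

So $W$ agrees a.e. with a non-positive subharmonic function with Riesz measure $g_*\omega$. The Riesz representation gives, for a.e. $x\in B_r$,
\[
V(\phi(x))=W(\psi(x))\le-\int G_\psi(x,\phi^{-1}(w))\,d\omega(w)\le-\kappa\gamma_r,
\]
where $\gamma_r=\min\{G_\psi(x,y):|x|\le r,\ |y|\le1/2\}$. By the sub-mean value property, $V\le-\kappa\gamma_r$ everywhere in the open set $\phi(B_r)$. Now \eqref{Vb} gives $\kappa\gamma_r\le\log2$. Let $r\downarrow1$.

\emph{Step 2: the lower bound.} Fix $0<\kappa<\kappa[\psi]$, and choose $x_0\in B_1$ and $y_0\in B_{1/2}$ with $\kappa G_\psi(x_0,y_0)<\log2$. Let $\phi_*$ be the normalized map that has the Beltrami coefficient of $\psi$ in $B_2$. The Riemann map of the Jordan domain $\phi_*(B_2)$ that vanishes at $\phi_*(y_0)$ has modulus $e^{-G_\psi(x_0,y_0)}$ at $\phi_*(x_0)$. By the theorems of Carath\'eodory and Mergelyan, it is a uniform limit of polynomials on the closed domain. Hence there is a polynomial $b$ with
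\[
b(\phi_*(y_0))=0,\qquad|b|<1\ \text{ on }\phi_*(\overline{B_2}),\qquad b_0:=|b(\phi_*(x_0))|>2^{-1/\kappa}.
\]
Let $m_j=\lfloor\kappa N_j\rfloor$, and define $F_j$ by
\[
F_j'=b^{m_j}-j^{-m_j},\qquad F_j(0)=0 .
\]
Lemma \ref{conv} gives normalized maps $\phi_j$ such that $u_j=\Re F_j\circ\phi_j$ solves \eqref{eq} for $A_j$, with $u_j(0)=0$.

Here $V_j\to V=\kappa\log|b|$ pointwise off the zeros of $b$, and so in $L^1_{loc}$. Moreover $V_w\ne0$ a.e. If $\phi$ is any subsequential limit of $\phi_j$, then \eqref{adapt} shows that $\psi\circ\phi^{-1}$ is conformal, so $\phi=\phi_*$ by (Q1). By (Q3), the whole sequence $\phi_j$ converges to $\phi_*$, locally uniformly in $\C$.

Since $b$ is an open map, for large $j$ it takes each of the $m_j$ values $j^{-1}e^{2\pi il/m_j}$ in a fixed small disc about $\phi_*(y_0)$, and that disc lies in $\phi_j(B_{1/2})$. So $u_j$ has at least $m_j$ distinct critical points in $B_{1/2}$. Next, $|F_j'|\le2$ on a fixed smooth domain containing $\phi_*(\overline{B_2})$, so $|u_j|\le C$ in $B_2$. Finally, if $|x_0|<r<1$, a fixed disc about $\phi_*(x_0)$ lies in $\phi_j(B_r)$ for large $j$. Hence
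\[
\tfrac12b_0^{m_j}\le|F_j'(\phi_*(x_0))|\le C\sup_{B_r}|u_j|\le C\|u_j\|_{L^2(B_1)} .
\]
Since $b_0^{-\kappa}<2$, the solution $u_j$ is $N_j$-admissible for large $j$. Therefore $\liminf\cN(A_j,N_j)/N_j\ge\kappa$.
\end{proof}

The next lemma applies when the solutions oscillate faster than the coefficients.

\begin{lemma}\label{high}
Suppose that isothermal maps $\psi_j$ for $A_j$ converge locally uniformly in $B_2$ to a quasiconformal map $\psi$. Let $\sigma_j=\sigma_{A_j}$ be as in \eqref{red}. Suppose that for each $\delta>0$ there are smooth functions $\tilde\sigma_j$ with
\begin{equation}\label{slow}
|\tilde\sigma_j|\le k_1,\qquad\|\tilde\sigma_j-\sigma_j\|_{L^1(B_2)}\le\delta,\qquad\|\nabla\tilde\sigma_j\|_{L^\infty(B_2)}=o(N_j).
\end{equation}
Then $\psi$ is adapted to $(A_j,N_j)$.
\end{lemma}

\begin{proof}
Take a convergent family and put $g_j=\psi_j\circ\phi_j^{-1}$. These maps are $K^2$-quasiconformal and converge locally uniformly in $\Omega$ to $g=\psi\circ\phi^{-1}$. Choose $p>2$ so that $g_j$, $\phi_j$ and $\phi_j^{-1}$ are bounded in $W^{1,p}_{loc}$, and let $s=p/(p-1)<2$. Put
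\[
\Theta_j=\frac{\overline{F_j'}}{F_j'},\qquad H_j=\frac{F_j''}{N_jF_j'}=2\partial_wV_j,\qquad H=2V_w .
\]
Then $\Theta_j\in W^{1,s}_{loc}$, and
\begin{equation}\label{dtheta}
\partial_w\Theta_j=-N_jH_j\Theta_j,\qquad\partial_{\bar w}\Theta_j=N_j\overline{H_j}\,\Theta_j .
\end{equation}
By \eqref{red}, the map $h=g_j^{-1}$ satisfies $h_{\bar z}=(\sigma_j\circ\psi_j^{-1})\,\Theta_j(h)\,\overline{h_z}$. The formulas for the derivatives of an inverse map turn this into a linear equation:
\begin{equation}\label{inv}
\partial_{\bar w}g_j=a_j\Theta_j\,\partial_wg_j,\qquad a_j=-\sigma_j\circ\phi_j^{-1}.
\end{equation}

Fix $\zeta\in C_0^\infty(\Omega)$, with support $T$, and fix $\delta\in(0,1)$. By mollifying $H/\overline H$ (set equal to $1$ where $H=0$), choose a smooth $\theta$ with $|\theta|\le1$ and $\|\theta\overline H-H\|_{L^s(T)}\le\delta$. Let
\[
\tilde a_j=-\tilde\sigma_j\circ\phi_j^{-1},\qquad E_j=\theta\tilde a_j\Theta_j,\qquad L_j=\log(1+E_j).
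\]
Since $|E_j|\le k_1<1$, the functions $L_j\in W^{1,s}_{loc}$ are uniformly bounded. By \eqref{dtheta},
\[
(1+E_j)\{L_j,g_j\}=\Theta_j\{\theta\tilde a_j,g_j\}-N_jE_j\big(H_j\partial_{\bar w}g_j+\overline{H_j}\partial_wg_j\big).
\]
By \eqref{inv}, $E_j\overline{H_j}\partial_wg_j=H_j\partial_{\bar w}g_j+R_j$, where
\[
R_j=\big(\theta\overline{H_j}\tilde a_j-H_ja_j\big)\Theta_j\,\partial_wg_j .
\]
Together these give the identity
\begin{equation}\label{key}
H_j\,\partial_{\bar w}g_j=-\frac{\{L_j,g_j\}}{N_j}+\frac{\Theta_j\{\theta\tilde a_j,g_j\}}{N_j(1+E_j)}-\frac{R_j}{1+E_j}.
\end{equation}

Multiply \eqref{key} by $\zeta$ and integrate. By \eqref{hor}, $H_j\to H$ in $L^s(T)$, while $Dg_j\to Dg$ weakly in $L^p(T)$. So the left side tends to $\int\zeta Hg_{\bar w}$. By \eqref{null},
\[
\int\zeta\{L_j,g_j\}=-\int L_j\{\zeta,g_j\}=O(1),
\]
so the first term on the right tends to $0$. The second term does too, because $\|\nabla(\theta\tilde a_j)\|_{L^2(T)}=o(N_j)$ by \eqref{slow}.

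For the third term, a change of variables and H\"older's inequality give
\[
\|\tilde a_j-a_j\|_{L^1(T)}=\int_{\phi_j^{-1}(T)}|\tilde\sigma_j-\sigma_j|\det D\phi_j\le C\delta^{1-2/p}.
\]
The functions $\tilde a_j-a_j$ are uniformly bounded, and $H_j$ is bounded in $L^{s_1}(T)$ for $s<s_1<2$. Consequently
\[
\limsup_j\|R_j\|_{L^1(T)}\le C\limsup_j\Big(\|\theta\overline{H_j}-H_j\|_{L^s(T)}+\|H_j(\tilde a_j-a_j)\|_{L^s(T)}\Big)\le C\delta^c,
\]
where $C,c>0$ may depend on the family and on $T$, but not on $\delta$. Letting $\delta\to0$ gives $\int\zeta Hg_{\bar w}=0$, which is \eqref{adapt}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $A_j=A$ and let $N_j\to\infty$ be arbitrary. Take $\psi_j=\psi$ isothermal for $A$. A mollification of $\sigma_A$, independent of $j$, satisfies \eqref{slow}. The result follows from Lemma \ref{high} and Theorem \ref{limit}.
\end{proof}

\section{Homogenization and the proof of Theorem \ref{thm3}}

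Let $A$ satisfy \eqref{ell} and \eqref{per}, and let $Y$ be a period cell. Recall that $\widehat A\xi=\fint_YA(\xi+\nabla\chi_\xi)$, where $\chi_\xi$ is periodic and $\div A(\xi+\nabla\chi_\xi)=0$. The homogenized matrix of $A^T$ is $\widehat A^{\,T}$; see \cite{Sh}.

\begin{lemma}\label{corr}
Suppose $\widehat A=I$. Let $f=F\circ\phi$ be a non-constant solution of \eqref{sys} in $B_2$ with the matrix $A_\e$, where $F$ is holomorphic and $\phi$ is quasiconformal. Then for $\zeta\in C_0^\infty(B_2)$,
\[
\Big|\int\zeta\,\phi_{\bar z}\Big|\le C\e\Big(\int|\nabla\zeta||D\phi|+\|\zeta\|_\infty\int_{\phi(\operatorname{supp}\zeta)}\Big|\frac{F''}{F'}\Big|\Big),
\]
where $C$ depends only on $K$ and $\Gamma$.
\end{lemma}

\begin{proof}
For $l=1,2$ let $p_l=x_l+\e\chi_l^*(x/\e)$, where $\chi^*_l$ are the correctors of $A^T$ with mean zero. Define $q_l$ by $\nabla q_l=JA_\e^T\nabla p_l$. The field $A_\e^T\nabla p_l$ is periodic with mean $e_l$. So $q_1-x_2$ and $q_2+x_1$ are periodic, and we normalize them to have mean zero. The function $q_l$ solves the equation with the elliptic matrix $A_\e/\det A_\e$. The energy estimate for $\chi_l^*$, Poincar\'e's inequality and \eqref{moser}, applied at the scale $\e$, show that $p=p_1+ip_2$ and $q=q_1+iq_2$ satisfy
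\[
|p-z|+|iq-z|\le C\e .
\]

By \eqref{sys} and the definition of $q_l$,
\[
\langle J\nabla p_l,\nabla v\rangle=\langle\nabla p_l,A_\e\nabla u\rangle=\langle J\nabla u,\nabla q_l\rangle .
\]
That is, $\{p_l,v\}+\{q_l,u\}=0$. In terms of $f$ this reads $\{p+iq,f\}+\{iq-p,\bar f\}=0$. Set $P=\frac12(p+iq)-z$ and $Q=\frac12(iq-p)$, so that $|P|+|Q|\le C\e$. Since $\{z,f\}=f_{\bar z}$, division by $2F'(\phi)$ gives
\begin{equation}\label{key2}
\phi_{\bar z}+\{P,\phi\}+\Theta(\phi)\{Q,\bar\phi\}=0\quad\text{a.e.}
\end{equation}
By \eqref{null}, $\int\zeta\{P,\phi\}=-\int P\{\zeta,\phi\}$. Similarly, with $\Theta_\delta$ as in \eqref{theta},
\[
\int\zeta\,\Theta_\delta(\phi)\{Q,\bar\phi\}=-\int Q\,\Theta_\delta(\phi)\{\zeta,\bar\phi\}-\int\zeta\,Q\,(\partial_w\Theta_\delta)(\phi)\det D\phi .
\]
In the last integral, change variables and use $|\partial_w\Theta_\delta|\le|F''/F'|$. The lemma follows from \eqref{key2} on letting $\delta\to0$.
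\end{proof}

\begin{lemma}\label{periso}
There are isothermal maps $\psi_\e$ for $A_\e$ that converge uniformly, as $\e\to0$, to a linear map that is isothermal for $\widehat{A^\circ}$.
\end{lemma}

\begin{proof}
Let $\psi:\C\to\C$ be isothermal for $A$. For $z\in\Gamma\setminus\{0\}$, the map $\psi(\cdot+z)\circ\psi^{-1}$ is a conformal automorphism of $\C$ without fixed points, and hence a translation. It follows that $\psi-\ell$ is periodic for some non-zero real linear map $\ell$. The maps $\psi_\e=\e\psi(\cdot/\e)$ are isothermal for $A_\e$ and converge uniformly to $\ell$. By (Q2), $\ell$ is invertible.

Write $\psi=\psi^1+i\psi^2$ and $\ell=\ell^1+i\ell^2$. Condition \eqref{iso} is equivalent to
\[
A^\circ\nabla\psi^1=-J\nabla\psi^2,\qquad A^\circ\nabla\psi^2=J\nabla\psi^1 .
\]
In particular, the functions $\psi^l-\ell^l$ are correctors for $A^\circ$. Averaging over $Y$ gives the same two equations for $\ell$ and $\widehat{A^\circ}$. Thus $D\ell\,\widehat{A^\circ}D\ell^T=(\det D\ell)I$.
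\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Suppose first that $\e_jN_j\to0$. In this case we allow $A$ to vary with $j$, keeping $K$ and $\Gamma$ fixed. By \eqref{norm}, $\widehat A=I+\beta_0J$ with a constant $|\beta_0|\le C$. Replacing $A$ by $A-\beta_0J$ does not change the solutions. It replaces $v$ by $v+\beta_0u$, so it does not change the critical points or their multiplicities either. The new ellipticity constant depends only on $K$. We may therefore assume $\widehat A=I$.

Consider a convergent family for $(A_{\e_j},N_j)$. We have $|F_j''/F_j'|=N_j|\nabla V_j|$, and $\nabla V_j$ is bounded in $L^1_{loc}(\Omega)$ by \eqref{hor}. Lemma \ref{corr} and (Q2) then give
\[
\int\zeta\,\partial_{\bar z}\phi_j=O(\e_jN_j)\to0\quad\text{for each }\zeta\in C_0^\infty(B_2).
\]
So $\phi$ is conformal, and the identity map is adapted. For the identity, the minimum in \eqref{kappa} is $\log(3/2)$, attained at $x=-1$, $y=1/2$. Theorem \ref{limit} gives the first limit.

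If \eqref{low} failed for some $\eta$, there would be matrices $A^j$ satisfying \eqref{ell}, \eqref{per} and \eqref{norm}, and numbers with $\e_jN_j\le1/j$, such that $\cN(A^j_{\e_j},N_j)>(\kappa_1+\eta)N_j+j$. Theorem \ref{thm1} forces $N_j\to\infty$, and this contradicts what we have just proved.

Finally, suppose that $\e_jN_j\to\infty$, with $A$ fixed. Let $\tilde\sigma$ be a mollification of the periodic function $\sigma_A$. If it is close enough to $\sigma_A$ in $L^1(Y)$, then $\tilde\sigma_j=\tilde\sigma(\cdot/\e_j)$ satisfies \eqref{slow}, because $\|\nabla\tilde\sigma_j\|_\infty=O(\e_j^{-1})=o(N_j)$. By Lemmas \ref{high} and \ref{periso}, a linear isothermal map for $\widehat{A^\circ}$ is adapted. Theorem \ref{limit} gives the second limit.
\end{proof}

\begin{remark}\label{lam}
Take $A=a(y_1)I$, with $a$ smooth, positive and periodic. Then $\widehat{A^\circ}=I$, whereas $\widehat A$ is diagonal, with entries the harmonic and arithmetic means of $a$. Let $\Lambda^2$ be the ratio of the arithmetic mean to the harmonic mean. After the change of variables that produces \eqref{norm}, an isothermal map for $\widehat{A^\circ}$ sends $B_r$ to the ellipse $\{x_1^2+x_2^2/\Lambda^2<r^2\}$. For $r=2$ this ellipse lies in the strip $|x_1|<2$. Comparing the Green functions at the points $0$ and $(0,\Lambda)$ shows that the minimum in \eqref{kappa} is at most $Ce^{-\pi\Lambda/4}$, with $C$ absolute. Hence $\kappa(\widehat{A^\circ})\ge ce^{\pi\Lambda/4}$, and $\Lambda$ can be arbitrarily large. In particular, the limits $\e\to0$ and $N\to\infty$ do not commute.
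\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Al} G. Alessandrini, \emph{Critical points of solutions of elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 229--256.

\bibitem{AE} G. Alessandrini and L. Escauriaza, \emph{Null-controllability of one-dimensional parabolic equations}, ESAIM Control Optim. Calc. Var. \textbf{14} (2008), 284--293.

\bibitem{AM} G. Alessandrini and R. Magnanini, \emph{Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions}, SIAM J. Math. Anal. \textbf{25} (1994), 1259--1268.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. \textbf{163} (2006), 265--299.

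\bibitem{BN} L. Bers and L. Nirenberg, \emph{On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications}, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954), Cremonese, 1955, 111--140.

\bibitem{Bo} B. Bojarski, \emph{Generalized solutions of a system of differential equations of the first order and elliptic type with discontinuous coefficients}, Mat. Sb. \textbf{43} (1957), 451--503.

\bibitem{CZZ} Y. Cai, J. Zhu and J. Zhuge, \emph{Quantitative unique continuation for Neumann problem in planar $C^{1,\alpha}$ domains}, arXiv:2512.07297.

\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{Han} Q. Han, \emph{Nodal sets of harmonic functions}, Pure Appl. Math. Q. \textbf{3} (2007), 647--688.

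\bibitem{HP} J. Hersch and A. Pfluger, \emph{G\'en\'eralisation du lemme de Schwarz et du principe de la mesure harmonique pour les fonctions pseudo-analytiques}, C. R. Acad. Sci. Paris \textbf{234} (1952), 43--45.

\bibitem{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{JW} W. Jiang and J. Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.

\bibitem{KZZ} C. Kenig, J. Zhu and J. Zhuge, \emph{Doubling inequalities and nodal sets in periodic elliptic homogenization}, Comm. Partial Differential Equations \textbf{47} (2022), 549--584.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{LS2} F. Lin and Z. Shen, \emph{Critical sets of elliptic equations with rapidly oscillating coefficients in two dimensions}, arXiv:2204.02532.

\bibitem{LS3} F. Lin and Z. Shen, \emph{Critical sets of solutions of elliptic equations in periodic homogenization}, arXiv:2203.13393.

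\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

\bibitem{Sh} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.

\bibitem{SZ} Z. Shen and J. Zhuge, \emph{A near-quadratic bound for critical sets of harmonic functions}, arXiv:2611.29500.

\bibitem{Zhu} J. Zhu, \emph{Upper bound of critical sets of solutions of elliptic equations in the plane}, arXiv:2112.10259.

\end{thebibliography}

\end{document}
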